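# Completeness of the soliton formula for the Tzitzéica equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all solutions of the equation
$$(\ln v)_{xy}=v-1/v^2$$
that can be expressed by algebraic operations, quadratures and exponentials. They are given by a confluent form of the $N$-soliton formula of Kaptsov and Shan'ko, and we list them without repetition. If arbitrary functions of $x$ alone and of $y$ alone are admitted as well, every solution so expressible is of finite type.

## 1. Introduction

The subject of this paper is the Tzitzéica equation [1]
$$(\ln v)_{xy}=v-1/v^2. \tag{1.1}$$
With $u=\ln v$, it expresses the compatibility of the system
$$r_{xy}=vr,\qquad r_{xx}=u_xr_x+\lambda r_y/v,\qquad r_{yy}=u_yr_y+r_x/(\lambda v). \tag{1.2}$$
For each $\lambda\ne0$ the solutions of (1.2) form a three-dimensional space. All functions are complex analytic in a bidisc, which we replace by a smaller one when necessary.

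Kaptsov and Shan'ko [2] proved an $N$-soliton formula for (1.1) by iterating a special Moutard transformation. They also raised the problem of finding elementary solutions other than the $N$-solitons, and gave two examples. Explicit families have also been obtained by Darboux transformations [3], dressing [4,5], reduction of the Toda lattice [6] and inverse scattering [7]. Finite-gap solutions are constructed in [8]. These works produce solutions of a prescribed form. We know of no earlier result that determines all elementary solutions.

Call a function *Liouvillian* if it belongs to a field of meromorphic functions obtained from $\mathbb C$ by finitely many adjunctions of the following kinds:

- an element algebraic over the preceding field;
- an element $t$ with $t_x,t_y$ in the preceding field;
- an element $t\neq 0$ with $t_x/t,\ t_y/t$ in the preceding field.

This class contains every elementary function of $x,y$, with radicals, logarithms and exponentials nested to any depth. It also contains error functions and elliptic integrals of such arguments. If we start from the field generated by all meromorphic functions of $x$ alone and of $y$ alone, we obtain the functions that are *Liouvillian in the broad sense*.

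Our main result, Theorem 3, gives all Liouvillian solutions of (1.1) by one formula, each exactly once. It rests on Theorem 2: a solution that is Liouvillian in the broad sense is of finite type. No reality, decay or genericity is assumed.

These two theorems are the new results. The construction of the solutions (Theorem 1) is a confluent version of [2] and of the Pfaffian formulae in [9,6], with the solutions labelled by finitely many linear conditions as in [10]. We prove it in the form that we need. We also borrow formal diagonalization from [11], the passage from linearly dependent symmetries to a polynomial Killing field from [12], and the removal of poles one at a time from [13]. The use of valuations in Liouvillian fields goes back to Rosenlicht [14].

## 2. Confluent τ-functions

Let $\omega=e^{2\pi i/3}$ and $R(a)=\exp(ax+y/a)$. Put
$$\Sigma=\{\lambda\neq0:\ -\pi/2<\arg\lambda\le\pi/2\},\qquad \Gamma=\{a:\ a^3\in\Sigma\}.$$
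For every $a\ne0$, exactly one of $a,-a$ lies in $\Gamma$.

Let $E$ be the space with basis $\partial_a^jR(a)$, where $a\in\Gamma$ and $j\ge0$. To $f=\sum c_{a,j}\partial_a^jR(a)$ we attach the functional $\ell_f(g)=\sum c_{a,j}g^{(j)}(a)$ on functions $g(k)$. Thus $\ell_f(R)=f$.

The operator $\Lambda=\partial_x^3$ is invertible on $E$, and $\ell_{\Lambda f}(g)=\ell_f(k^3g)$. For $\mu\in\Sigma$, the operator $\Lambda-\mu$ maps $E$ onto $E$. Its kernel is spanned by the three functions $R(a)$ with $a^3=\mu$.

Extending the notation of [2], define a skew-symmetric multilinear product on $E$ by
$$\partial^{j_1}R(a_1)\wedge\dots\wedge\partial^{j_n}R(a_n)=\partial_{a_1}^{j_1}\cdots\partial_{a_n}^{j_n}\Big[R(a_1)\cdots R(a_n)\prod_{p<q}\frac{a_q-a_p}{a_q+a_p}\Big]. \tag{2.1}$$
The $a_p$ are independent variables during the differentiation. By Schur's identity [15, §4], $f_1\wedge\dots\wedge f_n$ is the Pfaffian of the matrix $(f_p\wedge f_q)$ when $n$ is even. When $n$ is odd, that matrix is first bordered by the last column $(f_p)$ and the opposite last row.

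Call a subspace $F\subset E$ *admissible* if it is finite-dimensional and $\Lambda F\subset F$. Call it *reduced* if, in addition, it contains no $R(a)$. For a basis $f_1,\dots,f_n$ of $F$ put
$$\tau_F=f_1\wedge\dots\wedge f_n,\qquad v_F=1-2(\ln\tau_F)_{xy}, \tag{2.2}$$
with $\tau_F=1$ for $F=0$. A change of basis multiplies $\tau_F$ by a constant.

If $\varepsilon^3=1$, the substitution $v\mapsto\varepsilon v(x,\varepsilon y)$, $r\mapsto r(x,\varepsilon y)$ preserves (1.1) and (1.2). We shall prove in Section 6 that the Liouvillian solutions are exactly
$$v=\varepsilon\,v_F(x,\varepsilon y),\qquad \varepsilon^3=1,\quad F\ \text{reduced}. \tag{2.3}$$

By the Jordan decomposition, the admissible spaces are the finite sums of spaces spanned by chains $f,(\Lambda-\mu)f,(\Lambda-\mu)^2f,\dots$. Here $f$ is any combination of the $\partial_a^jR(a)$ with $a^3=\mu$. So the list (2.3) is explicit.

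*Example 1.* The functions $f_p=R(a_p)+c_pR(\omega a_p)$, with distinct $a_p^3$, give the $N$-solitons of [2].

*Example 2.* Take $f_1=R(a)+cR(\omega a)$ and $f_2=a\partial_af_1+(4ic/\sqrt3)R(\omega a)$. With $\kappa=(\omega-1)a$ and $\theta=\kappa x+3y/\kappa$, formula (2.1) gives
$$\tau_F=\tfrac12R(a)^2\big[1+2i\sqrt3\,c\,(\kappa x-3y/\kappa)e^\theta+c^2e^{2\theta}\big].$$
Up to exponential factors, this family contains both additional examples of [2].

## 3. Moutard–Tzitzéica transformation and Baker functions

Let $s,s_1,s_2,s_3$ solve (1.2) with parameter $\lambda$, and let $\tilde s$ solve it with parameter $-\lambda$. Differentiation shows that
$$\langle s,\tilde s\rangle=s\tilde s-(s_x\tilde s_y+s_y\tilde s_x)/v,\qquad \Delta(s_1,s_2,s_3)=v^{-1}\det(s_j,\ s_{j,x},\ s_{j,y})$$
are constants. The pairing is nondegenerate, and $\Delta=0$ exactly when the $s_j$ are linearly dependent.

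For two solutions $f,g$ of $f_{xy}=vf$, call $S$ a *Moutard integral* of $(f,g)$ if
$$S_x=fg_x-f_xg,\qquad S_y=f_yg-fg_y.$$
If $r,s$ solve (1.2) with parameters $\mu,\lambda$ and $\lambda\ne-\mu$, one such integral is
$$S(r,s)=\frac{2\mu r_ys_x-2\lambda r_xs_y+(\lambda-\mu)vrs}{(\lambda+\mu)v}. \tag{3.1}$$
The Moutard–Tzitzéica transformation [1,2], or *MT-transformation*, by $r\ne0$ is
$$v'=v-2(\ln r)_{xy},\qquad s'=S(r,s)/r.$$

**Lemma 1.** *The function $v'$ solves (1.1). The functions $1/r$ and $s'$ solve (1.2) for $v'$, with parameters $-\mu$ and $\lambda$ respectively. For $\lambda\ne\pm\mu$, the transformation preserves the pairing and multiplies $\Delta$ by $(\lambda-\mu)/(\lambda+\mu)$.*

*Proof.* Put $\alpha=r_x/r$ and $\beta=r_y/r$. From (1.2),
$$\alpha_y=\beta_x=v-\alpha\beta,\qquad \alpha_x=u_x\alpha+\mu\beta/v-\alpha^2,$$
$$v'=2\alpha\beta-v,\qquad v'_x=(u_x-2\alpha)v'+2\mu\beta^2/v.$$
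If $v'$ vanished identically, then so would $\beta$ and $v$. Hence $v'\neq0$. These formulae give the first two equations (1.2) for $1/r$.

Next,
$$s'_x=s_x-\alpha(s+s'),\qquad s'_y=-s_y+\beta(s-s'). \tag{3.2}$$
Hence $s'_{xy}=v's'$ and $s'_{xx}=(u_x-2\alpha)s'_x+[\lambda s_y-\mu\beta(s+s')]/v$. Therefore
$$v\,(v's'_{xx}-v'_xs'_x-\lambda s'_y)=\beta\big[(\lambda+\mu)vs'-2\mu\beta s_x+2\lambda\alpha s_y-(\lambda-\mu)vs\big]=0.$$
The third equation, for both functions, follows by interchanging $x$ and $y$ and inverting the parameters. Cross-differentiating the equations for $1/r$ gives (1.1) for $v'$.

Put $\xi=s_x-\alpha s$, $\eta=s_y-\beta s$ and $g=v's+\beta\xi+\alpha\eta$. The corresponding quantities for $v',1/r,s'$ are
$$\xi'=\xi,\qquad\eta'=-\eta,\qquad g'=vs'-\beta\xi+\alpha\eta=\frac{\mu-\lambda}{\mu+\lambda}\,g.$$
In these variables,
$$vv'\Delta=\det(g_j,\xi_j,\eta_j),$$
$$vv'\langle s,\tilde s\rangle=-g\tilde g+\beta^2\xi\tilde\xi+\alpha^2\eta\tilde\eta+(v-\alpha\beta)(\xi\tilde\eta+\eta\tilde\xi).$$
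Since $v'-\alpha\beta=-(v-\alpha\beta)$, the last assertion follows. ∎

We need two further facts, valid for arbitrary Moutard integrals. Suppose that $rf'$, $rg'$ and $S$ are Moutard integrals of $(r,f)$, $(r,g)$ and $(f,g)$. Then (3.2) holds for $f$ and $g$, and differentiation shows that
$$S+gf'-fg'\ \text{ is a Moutard integral of }(f',g'), \tag{3.3}$$
$$f/r\ \text{ is a Moutard integral of }(1/r,f'). \tag{3.4}$$

We shall also use the following observation.

$(*)$ *If $\rho(x,y,k)$ is rational in $k$, $c\ne0$, and $\rho\exp(ckx+c'y/k)$ does not depend on $x$, then $\rho=0$.*

To see this, compare the degrees in $k$ of the two sides of $\rho_x=-ck\rho$.

A *Baker function* for $v$ is a solution $\psi=\chi R(k)$ of (1.2), with $\lambda=k^3$, having the following properties:

1. $\chi$ is a polynomial in $k$ with coefficients depending on $x,y$, divided by a polynomial with constant coefficients;
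2. $\chi$ has no poles in $\Gamma\cup\{0\}$, and $\chi=1$ at $k=\infty$;
3. $\langle\psi(k),\psi(-k)\rangle=3$.

By (3.1) and Lemma 1, an MT-transformation with parameter $\mu$ preserves these properties, except that it may create simple poles at $k^3=-\mu$. In particular, for $\mu\in\Sigma$ it takes Baker functions to Baker functions.

For an admissible $F$ with basis $f_1,\dots,f_n$, write $[F,f,\dots]=f_1\wedge\dots\wedge f_n\wedge f\wedge\cdots$. Put
$$\psi_F=[F,R(k)]/[F],\qquad T_Ff=\ell_f(\psi_F)=[F,f]/[F].$$
Formula (2.1) defines $\psi_F$ as $R(k)$ times a rational function of $k$.

**Theorem 1.** *Let $F$ be admissible.*

*(a) $\tau_F\not\equiv0$, the function $v_F$ solves (1.1), and $\psi_F$ is a Baker function for $v_F$.*

*(b) $\ker T_F=F$, and $[F,f,g]/[F]$ is a Moutard integral of $(T_Ff,T_Fg)$ for all $f,g\in E$.*

*(c) The solutions of (1.2) for $v_F$ with parameter $\mu\in\Sigma$ are exactly the functions $T_Fh$ with $(\Lambda-\mu)h\in F$.*

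*(d) If such an $h$ is not in $F$, the MT-transformation by $T_Fh$ takes $(v_F,\psi_F)$ to $(v_{F'},\psi_{F'})$, where $F'=F+\mathbb Ch$.*

*Proof.* For $F=0$, (a) and (b) follow from (2.1). Every admissible space has a complete $\Lambda$-invariant flag. So it is enough to assume (a), (b) for $F$ and to deduce (c), (d) for $F$ and (a), (b) for $F'$.

Let $(\Lambda-\mu)h\in F$. Then $T_F\Lambda^{\pm1}h=\mu^{\pm1}T_Fh$. Applying $\ell_h$ to the equations for $\psi_F$, we see that $T_Fh$ solves (1.2) with parameter $\mu$. The space of such $h$ has dimension $\dim F+3$, and $\ker T_F=F$. This proves (c).

Let $h\notin F$ and $r=T_Fh$. Then $\tau_{F'}=r\tau_F\not\equiv0$, so $v_{F'}$ is the transform of $v_F$. Both $r\psi_{F'}=[F,h,R(k)]/[F]$ and $S(r,\psi_F)$ are Moutard integrals of $(r,\psi_F)$. They coincide by $(*)$. This proves (d), and also (a) for $F'$.

For any $f\in E$, the function $rT_{F'}f$ is a Moutard integral of $(r,T_Ff)$. If it vanishes, then $T_Ff$ is a constant multiple of $r$, so $f\in F'$. The converse follows from skew-symmetry.

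Finally, the Pfaffian identities [15, (1.1) and (5.0)], for even and odd $\dim F$ respectively, give
$$[F][F,h,f,g]=[F,h][F,f,g]-[F,f][F,h,g]+[F,g][F,h,f].$$
Divide by $[F][F,h]$ and use (3.3). This completes (b) for $F'$. ∎

## 4. Symmetries and solutions of finite type

For $\Psi=(r,\ r_x/k,\ kr_y/v)^T$ and $\lambda=k^3$, system (1.2) becomes
$$\Psi_x=U\Psi,\qquad \Psi_y=k^{-1}N\Psi,\qquad U=kC+u_xH, \tag{4.1}$$
where $H=\operatorname{diag}(0,1,-1)$. The matrices $C$, $N$ and a further matrix $J$ are
$$C=\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix},\qquad N=\begin{pmatrix}0&0&v\\v&0&0\\0&v^{-2}&0\end{pmatrix},\qquad J=\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix}.$$
A *Killing field* is a matrix solution of
$$X_x=[U,X], \tag{4.2}$$
$$X_y=k^{-1}[N,X]. \tag{4.3}$$
The linearization of (1.1), in terms of $u$, is
$$\varphi_{xy}=Q\varphi,\qquad Q=v+2/v^2. \tag{4.4}$$
The next lemma is standard (see [11,12] for the method).

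**Lemma 2.** *There is a formal Killing field $Z=C+\sum_{n\ge1}Z_nk^{-n}$ in which the entries of the $Z_n$ are universal polynomials in $u_x,u_{xx},\dots$ without constant terms. For $n\equiv1\pmod 6$ one has $Z_n=\varphi_nH$, and $\varphi_n$ solves (4.4).*

*Proof.* The eigenvalues of $C$ are distinct, so the space of matrices is $\ker\operatorname{ad}C\oplus\operatorname{im}\operatorname{ad}C$. We solve $G_x+GD=UG$ with
$$G=I+\sum_{n\ge1}G_nk^{-n},\qquad D=kC+\sum_{n\ge0}D_nk^{-n},$$
where $G_n\in\operatorname{im}\operatorname{ad}C$ and $D_n\in\ker\operatorname{ad}C$. With $G_0=I$, the coefficients are determined by
$$[C,G_{n+1}]-D_n=G_{n,x}-u_xHG_n+\sum_{j=1}^nG_jD_{n-j}.$$
Then $Z=GCG^{-1}$ has entries of the required form, satisfies (4.2), and $Z^3=I$.

A series $C+O(1/k)$ with these last two properties is unique. Indeed, the leading coefficient $Y$ of the difference of two such series commutes with $C$ by (4.2). Equality of the cubes then gives $3C^2Y=0$.

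The series $Z_y-k^{-1}[N,Z]$ satisfies (4.2) because (4.1) is compatible. Differentiating $Z^3=I$ gives $3C^2Y=0$ for its leading coefficient too. So this series vanishes, which is (4.3).

Let $\Omega=\operatorname{diag}(1,\omega,\omega^2)$. We have $\Omega U(\omega k)\Omega^{-1}=U(k)=-JU(-k)^TJ$. Uniqueness gives
$$\omega\,\Omega Z(\omega k)\Omega^{-1}=Z(k)=JZ(-k)^TJ.$$
For $n\equiv1\pmod6$, the first equality makes $Z_n$ diagonal and the second makes it a multiple of $H$. Then $Z_{n,x}=[C,Z_{n+1}]$ and $Z_{n+1,y}=[N,Z_n]$. Since $[C,[N,H]]=QH$, equation (4.4) follows. ∎

From now on the index of $\varphi_n$ runs through $1,7,13,\dots$. A solution $v$ is *of finite type* if its symmetries $\varphi_n$ span a finite-dimensional space over $\mathbb C$.

**Lemma 3.** *If a finite sum $g=\sum c_n(x)\varphi_n$ does not depend on $y$, then $g=0$.*

*Proof.* We first show that any two solutions of (4.3) that are polynomial in $k$ commute. The gauge transformation $\operatorname{diag}(1,v,1/v)$ replaces $k^{-1}N$ by $k^{-1}C^{-1}-u_yH$. The recursion of Lemma 2, now in powers of $k$, reduces (4.3) further to
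$$X_y=[\tilde D,X],\qquad \tilde D=k^{-1}C^{-1}+O(1),\qquad [\tilde D,C]=0.$$
The component of $X$ in $\operatorname{im}\operatorname{ad}C$ satisfies the same equation. Its lowest coefficient must commute with $C$, so this component is zero. Thus in the new gauge all solutions lie in the centralizer of $C$, which is commutative.

Let $c=\sum c_n(x)k^n$ have degree $m\ge1$. Write $cZ=X_++X_-$, where $X_+$ contains the positive powers of $k$. Then $X_-=gH+O(1/k)$. The series $cZ$ satisfies (4.3), and its constant term does not depend on $y$. Hence $X_+$ satisfies (4.3). By compatibility, so does the polynomial
$$Y=(X_+)_x-[U,X_+]=c_xZ+kg[C,H]+O(1).$$
Therefore
$$0=[X_+,Y]=c_mg\,[C,[C,H]]\,k^{m+1}+O(k^m).$$
Since $[C,[C,H]]\ne0$, we obtain $g=0$. ∎

## 5. Poles of the symmetries

Let $\mathcal M$ be the algebraic closure of the field of meromorphic functions in the bidisc. The derivations $\partial_x,\partial_y$ extend uniquely to $\mathcal M$, and the algebraic arguments of Section 4 hold there. Put
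$$A=\{f\in\mathcal M:f_y=0\},\qquad B=\{f\in\mathcal M:f_x=0\}.$$
These are algebraically closed differential fields, and $A\cap B=\mathbb C$. All valuations below are trivial on $\mathbb C$. Our aim is to bound the poles of $\varphi_n$ independently of $n$.

**Lemma 4.** *Let $\nu$ be a discrete valuation of a field $L_0$, with uniformizer $z$ and $\nu(z)=1$. Let $\delta$ be a derivation preserving the valuation ring. Extend $\nu$ and $\delta$ to an algebraic extension $L$. Then for every nonzero $f\in L$,*
$$\nu\big(\delta f/f-\nu(f)\,\delta z/z\big)>-1. \tag{5.1}$$
*If $\nu(\delta z)\ge1$, then $\nu(\delta f/f)\ge0$.*

*Proof.* The completion of $L_0$ is $\kappa((z))$, where $\kappa$ is the residue field. The valued field $L_0(f)$ embeds in $\kappa'((z^{1/e}))$ for some $e$ and some finite extension $\kappa'/\kappa$. The derivation $\delta$ extends continuously to these fields.

The derivation $\delta-(\delta z)\partial_z$ kills $z$ and maps $\kappa$ into $\kappa[[z]]$. By differentiating minimal polynomials, we see that it maps $\kappa'$ into $\kappa'[[z]]$. Hence it does not lower $\nu$. Finally, $\partial_zf/f$ equals $\nu(f)/z$ plus terms of order greater than $-1$. Both assertions follow. ∎

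Consider a valuation $\nu$, with rational values, of a differential field containing a solution $v$.

- Call $\nu$ *tangent* if $\nu(f_x/f)\ge0$ for all $f\ne0$. Then $u_x,u_{xx},\dots$ lie in its valuation ring, so $\nu(\varphi_n)\ge0$.
- Call $\nu$ *transversal* if there is a $z$ with $\nu(z)=1$ and $\nu(z_x)=\nu(z_y)=0$ such that (5.1) holds for both $\partial_x$ and $\partial_y$.

For a transversal valuation,
$$\nu(f_x)=\nu(f_y)=\nu(f)-1\quad\text{whenever }\nu(f)\ne0. \tag{5.2}$$

**Lemma 5.** *Let $\nu$ be transversal and let $\varphi$ solve (4.4). Then $\nu(\varphi)\ge-1$. If $\nu(v)=0$, then $\nu(\varphi)\ge0$.*

*Proof.* Let $\varphi\neq0$, and put $q=z_xz_y/z^2$, $n=\nu(v)$, $m=\nu(\varphi)$. Applying (5.1) twice, we obtain
$$v-v^{-2}=u_{xy}\equiv-nq,\qquad Q=\varphi_{xy}/\varphi\equiv m(m-1)q$$
modulo terms of order greater than $-2$.

If $n=0$, then $Q\equiv0$, so $m\in\{0,1\}$. If $n<0$, the first relation gives $n=-2$ and $v\equiv2q$. If $n>0$, it gives $n=1$ and $v^{-2}\equiv q$. In both of the latter cases $Q\equiv2q$, so $m\in\{-1,2\}$. ∎

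**Lemma 6.** *A solution that is algebraic over the field generated by $A$ and $B$ is of finite type.*

*Proof.* Let $b=(b_i)$ be a transcendence basis of $B$ over $\mathbb C$. Elements of $B$ that are linearly independent over $\mathbb C$ have nonzero Wronskian in $y$, so they are independent over $A$. Hence $A[b]$ is a polynomial ring.

The solution $v$ lies in the algebraic closure $L$ of $L_0=A(b)$. On $A[b]$ the derivation $\partial_x$ acts on the coefficients. On $L$ we have $\partial_y=\sum b_{i,y}\,\partial/\partial b_i$, the sum being finite for each element.

Consider the extensions $\nu$ to $L$ of the valuation $-\deg$ and of the $P$-adic valuations. Here $P\in A[b]$ is irreducible and has one coefficient equal to $1$. By Lemma 4, $\nu$ is tangent if it extends $-\deg$ (take $z=1/b_1$) or if $P_x=0$.

We claim that in the remaining case $\nu$ is transversal, with $z=P$. The normalization prevents $P$ from dividing $P_x\ne0$, so $\nu(z_x)=0$. Polynomials irreducible over $\mathbb C$ remain irreducible over $A$, so $P$ divides no nonzero element of $\mathbb C[b]$. Thus $\nu$ is trivial on $B$, as well as on $A$. It is therefore nonnegative on the differential ring $A[B]$. Lemma 4 gives (5.1) for $\partial_x$ and for each $\partial/\partial b_i$, and hence for $\partial_y$.

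Suppose that $\nu(z_y)>0$. Then (5.1) gives $\nu(f_y)>\nu(f)-1$ for all $f\ne0$. The monomials of $P$ have nonzero Wronskian in $y$. So its coefficient $1$ is a $B$-linear combination of $z,z_y,z_{yy},\dots$. Consequently some $f=\partial_y^jz$ has $\nu(f)>0$ and $\nu(f_y)=0$. It follows that $0<\nu(f)<1$. Now (5.1) gives $\nu(f_x)=\nu(f)-1<0$, although $f_x\in A[B]$. This contradiction proves the claim.

Let $d$ be the degree of $v$ over $L_0$. The coefficients of its minimal polynomial involve finitely many variables $b_1,\dots,b_m$. The field $A(b_1,\dots,b_m,v)$ is closed under $\partial_x$, so it contains all the $\varphi_n$.

Let $\Theta$ be the product of the numerators and denominators of the nonzero coefficients of this minimal polynomial. If $P$ does not divide $\Theta$, then $\nu(v)=0$ for every $\nu$ over $P$. By Lemma 5 and the bound at tangent valuations, there is an $M$ such that the traces
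$$\operatorname{Tr}_{L_0(v)/L_0}(\Theta^Mv^j\varphi_n),\qquad 0\le j<d,$$
are polynomials in $b_1,\dots,b_m$ of degree bounded independently of $n$. The trace form is nondegenerate. Hence the $\varphi_n$ span a finite-dimensional space over $A$.

Take any subfamily of the $\varphi_n$ that is dependent over $A$. Choose a shortest relation $\sum c_n\varphi_n=0$ in it, with one coefficient equal to $1$. Applying $\partial_x\partial_y-Q$ gives $\sum c_{n,x}\varphi_{n,y}=0$. By Lemma 3, $\sum c_{n,x}\varphi_n=0$. This relation is shorter, so all the $c_n$ are constants. The dimensions of the span over $A$ and over $\mathbb C$ are therefore equal. ∎

Now let $K\subset\mathcal M$ be an algebraically closed differential field containing $\mathbb C$. Let $t\notin K$ satisfy
$$t_x,t_y\in K\qquad\text{or}\qquad t_x/t,\ t_y/t\in K. \tag{5.3}$$
Let $v$ be a solution algebraic over $K(t)$. Then $L=K(t,v)$ is both a differential field and a function field of one variable over $K$. Fix a place $\nu_0$ of $L/K$ over $t=\infty$, with valuation ring $O$ and residue map $\pi:O\to K$.

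**Lemma 7.** *(a) The ring $O$ is closed under both derivations, and $\pi$ commutes with them. The element $v$ is a unit of $O$, and $\pi(v)$ solves (1.1).*

*(b) If $K$ contains $A$ and $B$, and $\pi(v)$ is of finite type, then $v$ is of finite type.*

*Proof.* (a) For $z=1/t$ we have $z_x,z_y\in zK[z]$. By Lemma 4, neither derivation lowers $\nu_0$. So both preserve $O$ and its maximal ideal, and $u_x\in O$. Then $v-v^{-2}=u_{xy}\in O$, which forces $\nu_0(v)=0$. Applying $\pi$ to (1.1) completes (a).

(b) In the second case of (5.3), the argument just given also applies over $t=0$.

Every other place of $L/K$ lies over a point $t=a$ with $a\in K$. Put $z=t-a$ in the first case of (5.3) and $z=t/a-1$ in the second. Then $z_x,z_y$ belong to $K$ or to $(1+z)K$, respectively. Neither vanishes, because $z\notin K$ and $A,B\subset K$. So these places, normalized by $\nu(z)=1$, are transversal.

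Let $V$ consist of the $f\in L$ such that

- $\nu(f)\ge-1$ at the finitely many places with $\nu(v)\ne0$;
- $\nu(f)\ge0$ at all other places;
- $\pi(f)=0$.

This is a finite-dimensional space over $K$. Let $\Phi$ be the complex span of the $\varphi_n$. The map $\pi$ takes $\varphi_n$ to the corresponding symmetry of $\pi(v)$. Hence $\Phi_0=\Phi\cap\ker\pi$ has finite codimension in $\Phi$. By Lemma 5 and the bound at tangent places, $\Phi_0\subset V$. It remains to prove that the solutions of (4.4) in $V$ form a finite-dimensional space over $\mathbb C$.

A nonzero $f\in V$ is not in $K$, so it has a pole, necessarily at a transversal place. By (5.2), neither $f_x$ nor $f_y$ belongs to $V$. Thus, for a basis $e_1,\dots,e_d$ of $V$, each of the two families $\{e_i,e_{i,y}\}$ and $\{e_i,e_{i,x}\}$ is linearly independent over $K$.

For $\varphi=\sum c_ie_i$ with $c\in K^d$, equation (4.4) reads
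$$\sum_i\big[c_{i,xy}e_i+c_{i,x}e_{i,y}+c_{i,y}e_{i,x}+c_i(e_{i,xy}-Qe_i)\big]=0.$$
Apply $K$-linear functionals on $L$ dual to each of the two families. We obtain
$$c_{xy}=M_1c_y+M_2c,\qquad c_x=M_3c_y+M_4c,\qquad c_y=M_5c_x+M_6c,$$
where the $M_j$ are matrices over $K$ that do not depend on $\varphi$. Differentiating the last two relations expresses $c_{xx}$ and $c_{yy}$ linearly through $w=(c,c_x,c_y)$. So $w$ satisfies a fixed linear system $w_x=M'w$, $w_y=M''w$. Such a system has at most $3d$ solutions independent over $\mathbb C$. ∎

**Theorem 2.** *Every solution of (1.1) that is Liouvillian in the broad sense is of finite type.*

*Proof.* Pass to algebraic closures in the defining tower and omit the steps that become trivial. We obtain a chain $K_0\subset\dots\subset K_m$ with $v\in K_m$. Here $K_0$ is the algebraic closure of the field generated by $A$ and $B$. Each $K_j$ is the algebraic closure of $K_{j-1}(t_j)$, with $t_j$ as in (5.3).

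All solutions in $K_0$ are of finite type by Lemma 6. Lemma 7 carries this property from $K_{j-1}$ to $K_j$. ∎

**Remark.** Theorem 2 covers more than solitons. For instance, the elliptic travelling waves $v=2\wp(x+y)+\mathrm{const}$ are rational in functions of $x$ and functions of $y$, by the addition theorem.

## 6. Verification of completeness

**Lemma 8.** *Let $v$ be a Liouvillian solution. For some cube root of unity $\varepsilon$, the solution $\varepsilon^{-1}v(x,y/\varepsilon)$ has a Baker function $\psi$ such that $\psi(a)\not\equiv0$ for every $a\in\Gamma$.*

*Proof.* By Theorem 2 there is a nontrivial relation $\sum c_n\varphi_n=0$ with constant coefficients. Put $c(k)=\sum c_nk^n$. The constant term of $cZ$ vanishes. Hence the part $X$ of $cZ$ containing the positive powers of $k$ satisfies both (4.2) and (4.3). In particular, its characteristic polynomial does not depend on $x,y$.

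To compute this polynomial, take a chain of algebraically closed fields as in the proof of Theorem 2, but starting from $\mathbb C$. Apply Lemma 7(a) at each step, from the top down. The last solution obtained is a constant. So the composite of the residue maps is a $\mathbb C$-algebra homomorphism
$$\mathbb C[u_x,u_{xx},\dots]\longrightarrow\mathbb C$$
sending all the generators to zero. It takes $X$ to $c(k)C$ and fixes the characteristic polynomial. Thus $\det(\zeta I-X)=\zeta^3-c(k)^3$, and
$$\Pi=\tfrac13\big(I+X/c+X^2/c^2\big)$$
is a Killing field that is a projector of rank one and is rational in $k$.

At $k=\infty$ we have $\Pi=(I+C+C^2)/3$. At $k=0$, the lowest Laurent coefficient of $\Pi$ commutes with $N$ by (4.3). The eigenvalues of $N$ are $1,\omega,\omega^2$, so this coefficient is diagonalizable. If $\Pi$ had a pole at $0$, the identity $\Pi^2=\Pi$ would make the coefficient nilpotent, hence zero. Therefore $\Pi$ is regular at $0$, and
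$$\Pi(0)=\tfrac13(I+N/\varepsilon+N^2/\varepsilon^2)$$
for some $\varepsilon$ with $\varepsilon^3=1$. The first column of $3\Pi$ is thus
$$(1,1,1)^T\ \text{ at }k=\infty,\qquad (1,\ v/\varepsilon,\ \varepsilon/v)^T\ \text{ at }k=0. \tag{6.1}$$

Work near a point $(x_0,y_0)$ where $v$ is holomorphic and nonzero. Let $\Psi$ be the solution of (4.1) whose value at this point is $e^{kx_0+\varepsilon y_0/k}$ times the first column of $3\Pi$. Write its first component as $\psi=\chi e^{kx+\varepsilon y/k}$. Then $c^2\chi$ is holomorphic for $k\ne0,\infty$.

Since $\Pi\Psi=\Psi$ everywhere, we have
$$\chi_x/\chi=k\,\Pi_{21}/\Pi_{11}-k,\qquad \chi_y/\chi=(v\,\Pi_{31}/\Pi_{11}-\varepsilon)/k.$$
By (6.1), both right sides are holomorphic at $k=0$ and at $k=\infty$. Integrating from $(x_0,y_0)$ shows that $\chi$ is holomorphic and nonzero at these two values of $k$. Hence $c^2\chi$ is a polynomial in $k$.

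The function $p(k)=\langle\psi(k),\psi(-k)\rangle=\Psi(k)^TJ\Psi(-k)$ is even, rational and independent of $x,y$. By (6.1), it equals $3\chi^2$ at $k=0$ and at $k=\infty$. The values of $\chi$ there are therefore constant, and they equal $1$ by the initial condition. Consequently
$$p(k)=3\prod_{j=1}^l\frac{k^2-a_j^2}{k^2-b_j^2},\qquad a_j,b_j\in\Gamma.$$

Multiply $\psi$ by $\prod(k+b_j)/(k+a_j)$. This makes $p=3$. There are only finitely many $a\in\Gamma$ at which $\psi$ has a pole or vanishes identically in $x,y$. Remove them by multiplying by suitable powers of $(k-a)/(k+a)$, which do not change $p$. Finally, replace $y$ by $y/\varepsilon$. ∎

**Lemma 9.** *If $\psi$ is a Baker function for a solution $v$, then $(v,\psi)=(v_F,\psi_F)$ for some admissible $F$.*

*Proof.* Property 3 and $(*)$ give
$$\langle\psi(\omega^ik),\psi(-\omega^jk)\rangle=3\delta_{ij},\qquad i,j=0,1,2. \tag{6.2}$$
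Hence
$$W=\Delta(\psi(k),\psi(\omega k),\psi(\omega^2k))$$
is not identically zero. The exponential factors in $W$ cancel, and $W$ is invariant under $k\mapsto\omega k$. So $W$ is a rational function of $\lambda=k^3$ without poles in $\Sigma$. We use induction on the number of its zeros in $\Sigma$, counted with multiplicity.

Suppose there are none. Near each point of $\Gamma$, the functions $\psi(\omega^jk)$ then form a basis of solutions holomorphic in $k$. By (6.2), the functions $\psi(-\omega^jk)/3$ form the dual basis, so they are holomorphic as well. Thus $\chi$ has no poles on the Riemann sphere. Hence $\chi=1$ and $v=1$, and we take $F=0$.

Now let $W(\mu)=0$ with $\mu=a^3\in\Sigma$. The three solutions $\psi(\omega^ja)$ are linearly dependent. So there is a solution $r\ne0$ with parameter $-\mu$ whose pairing with all three is zero. The MT-transformation by $r$ gives
$$\psi'=\frac{(\lambda+\mu)r\psi-(2\mu r_y\psi_x+2\lambda r_x\psi_y)/v}{(\lambda-\mu)\,r}.$$
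At $k=\omega^ja$ the numerator equals $2\mu\langle\psi(\omega^ja),r\rangle=0$. No pole appears, so $\psi'$ is a Baker function for $v'$.

By Lemma 1, $W'=W(\lambda+\mu)/(\lambda-\mu)$, and this has one zero fewer in $\Sigma$. By induction, $(v',\psi')=(v_{F_1},\psi_{F_1})$ for some admissible $F_1$.

The function $1/r$ solves (1.2) for $v'$ with parameter $\mu$. By (3.4) and $(*)$, the MT-transformation by $1/r$ takes $(v',\psi')$ back to $(v,\psi)$. By Theorem 1(c), $1/r=T_{F_1}h$ with $(\Lambda-\mu)h\in F_1$. Theorem 1(d) now gives the assertion with $F=F_1+\mathbb Ch$. ∎

**Theorem 3.** *The formula*
$$v=\varepsilon-2\big(\ln\tau_F(x,\varepsilon y)\big)_{xy},\qquad \tau_F=f_1\wedge\dots\wedge f_n,$$
*defines a bijection between the pairs $(\varepsilon,F)$, where $\varepsilon^3=1$ and $F$ is reduced, and the Liouvillian solutions of the Tzitzéica equation. In particular, these are all its elementary solutions.*

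*Proof.* By Theorem 1, each pair gives an elementary solution.

Conversely, let $v$ be Liouvillian. Lemmas 8 and 9 give $v=\varepsilon v_F(x,\varepsilon y)$ with $F$ admissible and $T_FR(a)=\psi_F(a)\not\equiv0$ for all $a\in\Gamma$. Since $\ker T_F=F$, the space $F$ is reduced.

Suppose that $(\varepsilon,F)$ and $(\tilde\varepsilon,\tilde F)$ give the same solution. Then
$$\psi=\psi_F(x,\varepsilon y,k),\qquad \tilde\psi=\psi_{\tilde F}(x,\tilde\varepsilon y,k)$$
solve the same system (1.2). By $(*)$, $\langle\tilde\psi(k),\psi(-\omega^jk)\rangle=0$ for $j=1,2$. The rescaling of $y$ preserves the pairing, so (6.2) gives $\tilde\psi=\rho(k)\psi$ with $\rho$ independent of $x,y$.

It follows that $\rho(k)\exp((\varepsilon-\tilde\varepsilon)y/k)$ is rational in $k$ for every $y$. Comparing two values of $y$, we find that $\varepsilon=\tilde\varepsilon$ and that $\rho$ is rational.

Moreover, $\rho(\infty)=1$ and $\rho(k)\rho(-k)=1$. Both spaces are reduced, so $\rho$ has no zeros or poles in $\Gamma$. By the last identity it has none in $-\Gamma\cup\{0\}$ either. Hence $\rho=1$, and $F=\ker T_F=\ker T_{\tilde F}=\tilde F$. ∎

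**Remarks.**

1. Every local Liouvillian solution extends meromorphically to $\mathbb C^2$ and is rational in $x$, $y$ and exponentials of linear forms. It is obtained from a constant solution by $\dim F$ MT-transformations with parameters in $\Sigma$.

2. The trilinear equation of [2] is the result of substituting $v=1-2(\ln\tau)_{xy}$ into (1.1). By Theorem 3, its solutions with Liouvillian $v$ are exactly
$$\tau=p(x)\,q(y)\,e^{(1-\varepsilon)xy/2}\,\tau_F(x,\varepsilon y),$$
where $p$ and $q$ are arbitrary nonzero functions.

3. A Tzitzéica surface is parametrized by three independent solutions $\theta^j$ of (1.2) with $\lambda=1$. If one of them is Liouvillian, then so is $v=\theta^j_{xy}/\theta^j$. Theorems 1(c) and 3 then show that all three are elementary:
$$\theta^j=(T_Fh_j)(x,\varepsilon y),\qquad(\Lambda-1)h_j\in F.$$

## References

[1] G. Tzitzéica, Sur une nouvelle classe de surfaces, C. R. Acad. Sci. Paris 150 (1910), 955–956, 1227–1229.

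[2] O. V. Kaptsov, Yu. V. Shan'ko, Trilinear representation and the Moutard transformation for the Tzitzéica equation, arXiv:solv-int/9704014. See also: Multiparametric solutions of the Tzitzeica equation, Differ. Equ. 35 (1999), 1683–1692.

[3] Yu. V. Brezhnev, Darboux transformation and some multi-phase solutions of the Dodd–Bullough–Tzitzeica equation, Phys. Lett. A 211 (1996), 94–100.

[4] E. Wang, Tzitzéica transformation is a dressing action, arXiv:math/0605404.

[5] C. N. Babalic, R. Constantinescu, V. S. Gerdjikov, On the soliton solutions of a family of Tzitzeica equations, J. Geom. Symmetry Phys. 37 (2015), 1–24.

[6] J. J. C. Nimmo, S. N. M. Ruijsenaars, Tzitzeica solitons versus relativistic Calogero–Moser three-body clusters, J. Math. Phys. 50 (2009), 043511.

[7] L. Wang, J. Zhu, Inverse scattering transform for the Tzitzéica equation, arXiv:2011.13177.

[8] I. Yu. Cherdantsev, R. A. Sharipov, Finite-gap solutions of the Bullough–Dodd–Zhiber–Shabat equation, Theor. Math. Phys. 82 (1990), 108–111.

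[9] C. Athorne, J. J. C. Nimmo, On the Moutard transformation for integrable partial differential equations, Inverse Problems 7 (1991), 809–826.

[10] G. Wilson, Bispectral commutative ordinary differential operators, J. reine angew. Math. 442 (1993), 177–204.

[11] V. G. Drinfeld, V. V. Sokolov, Lie algebras and equations of Korteweg–de Vries type, J. Soviet Math. 30 (1985), 1975–2036.

[12] U. Pinkall, I. Sterling, On the classification of constant mean curvature tori, Ann. of Math. 130 (1989), 407–451.

[13] C.-L. Terng, K. Uhlenbeck, Bäcklund transformations and loop group actions, Comm. Pure Appl. Math. 53 (2000), 1–75.

[14] M. Rosenlicht, An analogue of l'Hospital's rule, Proc. Amer. Math. Soc. 37 (1973), 369–373.

[15] D. E. Knuth, Overlapping Pfaffians, Electron. J. Combin. 3(2) (1996), R5; arXiv:math/9503234.
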